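\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\diff}{\mathrm d}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\nul}{\operatorname{nul}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Loc}{\mathrm C}
\newcommand{\Hom}{\mathrm H}
\newcommand{\iter}[1]{^{\times #1}}

\begin{document}

\title[The Conley conjecture for indefinite twist maps]{The Conley conjecture for twist maps\\ with indefinite torsion}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove that an asymptotically linear symplectic twist map of $\T^d\times\R^d$ has infinitely many contractible periodic orbits whenever its torsion at infinity is definite or Lorentzian, and thus always when $d\leq3$. For reversible maps and for generalized standard maps, we obtain the same conclusion in every signature. No convexity is required, and the fixed points may be degenerate.
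\end{abstract}

\maketitle

\begin{quote}
\begin{footnotesize}
\tableofcontents
\end{footnotesize}
\end{quote}

\section{Introduction}

Since the work of Poincar\'e and Birkhoff, it has been known that a symplectic map which twists must have periodic orbits. In several degrees of freedom the twist is measured by a quadratic form, the torsion, and one may expect its signature to matter. As far as mere existence is concerned, it does not. Conley and Zehnder \cite{CZ83} found $d+1$ periodic solutions for every time-periodic Hamiltonian on $\T^d\times\R^d$ that, outside a compact set, is a non-degenerate quadratic function of the momenta, definite or not. Their theorem was extended in several directions, among others by Josellis \cite{Jos94} and by Fonda and Ure\~na \cite{FU17}. Its counterpart for asymptotically linear twist maps can be found in Gol\'e's book \cite{Gol01}.

The Conley conjecture asks for more: if the period is left free, there should be infinitely many contractible periodic orbits. For Hamiltonian diffeomorphisms of tori this is a theorem of Hingston \cite{Hin09}, which Ginzburg \cite{Gin10} generalized to closed symplectically aspherical manifolds; see \cite{SZ92} for the weakly non-degenerate case and \cite{BSWX26} for recent developments. On cotangent bundles, the conjecture was proved by Long \cite{Lon00} for Lagrangians on tori with positive definite kinetic energy, by Lu \cite{Lu09} and Mazzucchelli \cite{Maz11} for convex Lagrangians on closed manifolds, and by Hein \cite{Hei11} for Hamiltonians with positive quadratic growth at infinity. All these results on cotangent bundles require definite torsion at infinity. Away from this assumption, Viterbo \cite{Vit18} studied compactly supported Hamiltonians, and Xue \cite{Xue14} found non-contractible orbits of Lorentzian mechanical systems on $\T^2$. To the best of our knowledge, the conjecture has remained open for indefinite torsion, even for the standard maps
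\begin{equation}\label{e:standard}
(x,y)\mapsto\big(x+B^{-1}(y+\nabla W(x)),\ y+\nabla W(x)\big)
\end{equation}
with $W:\T^2\to\R$ and $B=\operatorname{diag}(1,-1)$.

In this paper we consider the following class of maps. Let $B$ be an invertible symmetric $d\times d$ matrix with $d_+$ positive and $d_-$ negative eigenvalues, and let $S:\R^d\times\R^d\to\R$ be a smooth function such that
\begin{itemize}
\item[\textbf{(T1)}] $S(x+m,x'+m)=S(x,x')$ for all $m\in\Z^d$;
\item[\textbf{(T2)}] the maps $x'\mapsto\partial_1S(x,x')$ and $x\mapsto\partial_2S(x,x')$ are diffeomorphisms of $\R^d$;
\item[\textbf{(T3)}] the function $P(x,x'):=S(x,x')-\frac12\langle B(x'-x),x'-x\rangle$ satisfies $|\nabla P(x,x')|=o(|x'-x|)$ as $|x'-x|\to\infty$.
\end{itemize}
The formula $\tilde\phi(x,-\partial_1S(x,x'))=(x',\partial_2S(x,x'))$ defines a symplectic diffeomorphism of $\R^{2d}$, which covers a diffeomorphism $\phi$ of $\T^d\times\R^d$. We call $\phi$ an \textbf{asymptotically linear twist map} of signature $(d_+,d_-)$. A periodic point of $\phi$ is \textbf{contractible} when its lifts are periodic points of $\tilde\phi$.

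Let us explain where the signature enters. The proofs of the Conley conjecture quoted above start from a homology class whose degree is extremal, namely at distance $d$ from the average index of the orbit that carries it. If the iterates of a fixed point carry such a class, the point must be a symplectically degenerate extremum, and a theorem of Hingston then provides new periodic orbits. For a twist map, the normalized degrees of the available classes fill the interval $[-d_-,d_+]$. When $B$ is indefinite none of them is extremal, and neither half of this argument applies.

Our first result settles the conjecture for Lorentzian signature.

\begin{thm}\label{t:lorentz}
Let $\phi$ be an asymptotically linear twist map of $\T^d\times\R^d$ such that $\min\{d_+,d_-\}\leq1$; this is automatic if $d\leq3$. If $\phi$ has finitely many contractible fixed points, then every sufficiently large prime number is the minimal period of a contractible periodic point of $\phi$.
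\end{thm}

The second one allows any signature, and involves the matrix
\[
A(x):=-\left[\frac{\partial^2S}{\partial x_i\,\partial x'_j}(x,x)\right]_{i,j=1,\dots,d}.
\]

\begin{thm}\label{t:symmetric}
Let $\phi$ be an asymptotically linear twist map such that $A(x)$ is symmetric for all $x$. If $\phi$ has finitely many contractible fixed points, then the minimal periods of its contractible periodic points include a set of primes of positive lower density among all primes.
\end{thm}

The symmetry assumption holds for reversible maps, for which $S(x,x')=S(x',x)$, and for generalized standard maps, for which $S(x,x')=K(x'-x)+W(x)$. In particular it holds for~\eqref{e:standard}, in any dimension and for any $B$. In the setting of either theorem, $\phi$ has infinitely many contractible periodic orbits, whether or not its fixed points are finite in number. We do not settle the case in which $\min\{d_+,d_-\}\geq2$ and $A$ is not symmetric, nor the case of maps that twist only at infinity.

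The main step is an analog of Hingston's theorem for a class of fixed points, which we call neutral maxima, whose local homology need not lie in extremal degree (Theorem~\ref{t:neutral}). After adding a coboundary to $S$, we represent their local homology by discs whose size does not depend on the period, and we push these discs below the critical level by moving only in $d_+$ of the $d$ directions. The homotopy that does this is of the kind introduced by Bangert and Klingenberg \cite{BK83}, in the discrete form used by Mazzucchelli \cite{Maz13} for symplectically degenerate maxima. Neutral maxima are then detected by a parity argument in Theorem~\ref{t:lorentz}, and by a recurrence argument in Theorem~\ref{t:symmetric}.

\subsection{Organization of the paper}
Section~\ref{s:preliminaries} collects what we need about the discrete action, its Morse indices and its local homology. In Section~\ref{s:neutral} we introduce neutral maxima, and show that they force the existence of infinitely many periodic orbits. Theorems~\ref{t:lorentz} and~\ref{t:symmetric} are proved in Section~\ref{s:conley}, which ends with an application to mechanical systems.

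\section{Preliminaries}\label{s:preliminaries}

From now on, $S$ is a function satisfying \textbf{(T1--T3)} and $\phi$ is the associated twist map. Homology is singular homology with coefficients in $\Z_2$.

\subsection{The discrete action}
For $k\in\N$, let $M_k:=(\R^d)^k/\Z^d$, where $\Z^d$ acts diagonally, and equip it with the flat metric. The \textbf{discrete action} in period $k$ is
\[
F_k:M_k\to\R,\qquad F_k(x_0,\dots,x_{k-1}):=\sum_{j\in\Z_k}S(x_j,x_{j+1}).
\]
Its critical points are the solutions of $\partial_2S(x_{j-1},x_j)+\partial_1S(x_j,x_{j+1})=0$, and so they correspond bijectively to the contractible fixed points of $\phi^k$. We write
\[
W:=F_1:\T^d\to\R,\qquad W(x)=S(x,x).
\]
If $x$ is a critical point of $W$, the constant sequence $x\iter k=(x,\dots,x)$ is a critical point of $F_k$ with critical value $kW(x)$. If $p$ is prime, all the other critical points of $F_p$ correspond to points of minimal period $p$. Indeed, a critical point that corresponds to a fixed point of $\phi$ satisfies $x_{j+1}=x_j+m$ for some $m\in\Z^d$ independent of $j$, and $pm=0$.

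Notice that $-S$ satisfies \textbf{(T1--T3)} with the matrix $-B$, and that its discrete actions have the same critical points as those of $S$. We are therefore free to exchange the roles of $d_+$ and $d_-$.

Setting $x_j=z+\xi_j$, we identify $M_k$ with $\T^d\times E_k$, where
\[
E_k:=\big\{\xi\in(\R^d)^k\ \big|\ \xi_0+\dots+\xi_{k-1}=0\big\}.
\]
By \textbf{(T1)} and \textbf{(T3)}, we have
\begin{equation}\label{e:asymptotic}
F_k(z,\xi)=Q_k(\xi)+P_k(z,\xi),\qquad |\nabla P_k(z,\xi)|=o(|\xi|)\ \text{ as }|\xi|\to\infty,
\end{equation}
where $Q_k(\xi)=\frac12\sum_j\langle B(\xi_{j+1}-\xi_j),\xi_{j+1}-\xi_j\rangle$. Diagonalizing $B$, we see that $Q_k$ is a non-degenerate quadratic form on $E_k$ of index $(k-1)d_-$. Hence $|\nabla F_k|$ is a proper function, and $F_k$ satisfies the Palais--Smale condition.

We will also need the identity
\begin{equation}\label{e:sign}
\operatorname{sign}\det A(x)=(-1)^{d_-}.
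\end{equation}
To prove it, observe that $A(x)$ is the Jacobian matrix at $x'=x$ of the diffeomorphism $x'\mapsto-\partial_1S(x,x')$. By \textbf{(T3)}, the linear homotopy from this diffeomorphism to $x'\mapsto B(x'-x)$ is proper, so the two maps have the same degree.

\subsection{The Morse indices}\label{s:indices}
We denote by $\ind$ and $\nul$ the Morse index and the nullity of a critical point. We study their behavior under iteration by Bott's method \cite{Bot56}. Fix a critical point $x$ of $W$, and set $A:=A(x)$ and $G:=\partial_1^2S(x,x)+\partial_2^2S(x,x)$. The Hessian of $F_k$ at $x\iter k$ is the operator
\[
(\xi_j)_{j\in\Z_k}\mapsto(G\xi_j-A\xi_{j+1}-A^T\xi_{j-1})_{j\in\Z_k}.
\]
On sequences of the form $\xi_j=e^{2\pi ij\theta}\zeta$, with $\zeta\in\C^d$ and $k\theta\in\Z$, it acts through the Hermitian matrix
\[
h(\theta):=G-e^{2\pi i\theta}A-e^{-2\pi i\theta}A^T,\qquad\theta\in\R/\Z.
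\]
In particular $h(0)$ is the Hessian of $W$ at $x$. Let $\sigma(\theta)$ be the number of negative eigenvalues of $h(\theta)$, counted with multiplicity. The \textbf{average index} of $x$ is
\[
\bar\sigma=\bar\sigma(x):=\int_0^1\sigma(\theta)\,\diff\theta.
\]
The matrices $h(\theta)$ and $h(-\theta)$ are complex conjugate, and so have the same eigenvalues. Moreover, $e^{2\pi id\theta}\det h(\theta)=\chi(e^{2\pi i\theta})$, where
\[
\chi(\omega):=\det(\omega G-\omega^2A-A^T)
\]
is a real polynomial of degree $2d$ with leading coefficient $(-1)^d\det A$. Thus $\det h$ has finitely many zeros and, if $\nu(\theta)$ denotes its order of vanishing at $\theta$,
\begin{equation}\label{e:zeros}
\sum_{\theta\in\R/\Z}\nu(\theta)\leq2d.
\end{equation}
Since $\det h$ is an even function, $\nu(0)$ and $\nu(\frac12)$ are even.

Let $\theta_1<\dots<\theta_n$ be the zeros of $\det h$ in the open interval $(0,\frac12)$; possibly $n=0$. We denote by $\sigma_0$ the value of $\sigma$ immediately to the right of $0$, and by $\delta_i:=\sigma(\theta_i^+)-\sigma(\theta_i^-)$ its jump at $\theta_i$. Then
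\begin{equation}\label{e:average}
\bar\sigma=\sigma_0+\sum_{i=1}^n\delta_i(1-2\theta_i).
\end{equation}
Finally, we introduce the non-negative integers
\[
\mu:=\ind(x)+\nul(x)-\sigma_0,\qquad J:=\sum_{i=1}^n|\delta_i|,\qquad\ell:=\tfrac12\nu(\tfrac12).
\]

\begin{prop}\label{p:parity}
We have $\mu+J+\ell\leq d$. If equality holds, then
\[
\ind(x)+\nul(x)\equiv d_+\pmod2.
\]
\end{prop}

\begin{proof}
By Rellich's theorem \cite[Chapter~II, \S6]{Kat76}, near any value of $\theta$ the eigenvalues of $h$ can be labeled as real analytic functions, and $\nu(\theta)$ is the sum of their orders of vanishing. This gives $|\delta_i|\leq\nu(\theta_i)=\nu(-\theta_i)$. Among the eigenvalues that vanish at $\theta=0$, exactly $\mu$ are positive immediately to the right of $0$, and by symmetry exactly $\mu$ are positive immediately to the left. One that is positive on both sides vanishes to order at least two. Therefore $2\mu\leq\nu(0)$, and the inequality follows from~\eqref{e:zeros}.

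Assume that $\mu+J+\ell=d$. Then~\eqref{e:zeros} is an equality, that is, all the roots of $\chi$ lie on the unit circle. As the roots $\pm1$ have even multiplicity, we can write
\[
\chi(\omega)=(-1)^d\det A\,\prod_{a=1}^d(\omega^2-2c_a\omega+1),\qquad c_a\in[-1,1],
\]
where $c_a=-1$ for exactly $\ell$ values of $a$. Consequently
\[
\det h(\theta)=\det A\,\prod_{a=1}^d\big(2c_a-2\cos(2\pi\theta)\big).
\]
For $\theta$ immediately to the left of $\frac12$, the right-hand side has sign $(-1)^{d_-+\ell}$ by~\eqref{e:sign}, while the left-hand side has sign $(-1)^{\sigma(\theta)}=(-1)^{\sigma_0+J}$. Thus, modulo $2$,
\[
\ind(x)+\nul(x)=\mu+\sigma_0\equiv\mu+J+\ell+d_-=d+d_-\equiv d_+.\qedhere
\]
\end{proof}

We say that $k\in\N$ is \textbf{admissible} for $x$ when $h(j/k)$ is invertible for $j=1,\dots,k-1$. All but finitely many primes are admissible. For admissible $k$, the restriction to $E_k$ of the Hessian of $F_k$ at $x\iter k$ is non-degenerate, with index
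\[
s_k=s_k(x):=\sum_{j=1}^{k-1}\sigma(j/k),
\]
so that $\ind(x\iter k)=\ind(x)+s_k$ and $\nul(x\iter k)=\nul(x)$. We write $\{t\}$ for the fractional part of $t$.

\begin{prop}\label{p:iteration}
If $k$ is odd and admissible for $x$, then $s_k$ is even, and
\begin{align}
s_k&=(k-1)\bar\sigma+2\sum_{i=1}^n\delta_i\big(\{k\theta_i\}-\theta_i\big),\label{e:shift}\\
\ind(x\iter k)+\nul(x\iter k)&=k\bar\sigma+\mu+\sum_{i=1}^n\delta_i\big(2\{k\theta_i\}-1\big).\label{e:top}
\end{align}
In particular, $|s_k-(k-1)\bar\sigma|\leq2d$.
\end{prop}

\begin{proof}
By symmetry, $s_k$ is twice the sum of the $\sigma(j/k)$ for $1\leq j\leq\frac{k-1}2$. The number of such $j$ with $j/k>\theta_i$ is $\frac{k-1}2-\lfloor k\theta_i\rfloor$. Hence
\[
s_k=(k-1)\sigma_0+\sum_{i=1}^n\delta_i\big(k-1-2\lfloor k\theta_i\rfloor\big).
\]
Both formulas follow from this and~\eqref{e:average}. The last estimate holds because $J\leq d$.
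\end{proof}

\subsection{Local homology}\label{s:local}
Let $w$ be an isolated critical point of a smooth function $F$ on a manifold $M$, and let $c=F(w)$. Its \textbf{local homology} is
\[
\Loc_*(w):=\Hom_*(\{F<c\}\cup\{w\},\{F<c\}).
\]
We will use the following facts. For the first one, see \cite{GM69a} or \cite[Chapter~I]{Cha93}; for the other two, see \cite[Section~2.4]{Maz13}.
\begin{itemize}
\item[\textbf{(L1)}] The group $\Loc_j(w)$ vanishes unless $\ind(w)\leq j\leq\ind(w)+\nul(w)$. It is non-trivial for $j=\dim M$ if and only if $w$ is a local maximum.
\item[\textbf{(L2)}] Assume that $\Loc_j(w)\neq0$ for $j=\ind(w)+\nul(w)$. Then $\Loc_*(w)$ is generated by the class of any embedded $j$-dimensional disc $\Delta$ that contains $w$ in its interior and satisfies $F<c$ on $\Delta\setminus\{w\}$.
\item[\textbf{(L3)}] Under the assumption of \textbf{(L2)}, suppose that $M$ is a complete Riemannian manifold, that $F$ satisfies the Palais--Smale condition, and that $(c,c+\epsilon]$ contains no critical values. Then the inclusion induces an injective homomorphism $\Loc_*(w)\to\Hom_*(\{F<c+\epsilon\},\{F<c\})$.
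\end{itemize}

The next statement is the version for twist maps of a well-known result of Gromoll and Meyer \cite{GM69b}.

\begin{prop}\label{p:shifting}
Let $x$ be an isolated critical point of $W$, and let $k$ be admissible for $x$. Then $x\iter k$ is an isolated critical point of $F_k$, and $\Loc_{j+s_k}(x\iter k)\cong\Loc_j(x)$ for all $j$.
\end{prop}

\begin{proof}
At a constant sequence $z\iter k$, the gradient of $F_k$ with respect to each $x_j$ is $\nabla W(z)$. Hence $\xi=0$ is a critical point of $F_k(z,\cdot):E_k\to\R$ for every $z$. For $z=x$, it is non-degenerate of index $s_k$. By the Morse lemma with parameters, in suitable coordinates around $x\iter k$ the function $F_k$ is the sum of $kW(z)$ and of a non-degenerate quadratic form of index $s_k$ in the remaining variables. The claim follows from the shifting theorem of \cite{GM69a}.
\end{proof}

The only global input that we need concerns the degree
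\[
D_k:=d+(k-1)d_-=d_++kd_-.
\]
It is obtained by the isolating block argument of Conley and Zehnder \cite{CZ83}.

\begin{prop}\label{p:global}
If $F_k$ has finitely many critical points, one of them has non-trivial local homology in degree $D_k$.
\end{prop}

\begin{proof}
Write $\xi=\xi^++\xi^-$ according to the positive and negative eigenspaces of $Q_k$. For $\rho>0$, set
\[
N:=\big\{(z,\xi)\ \big|\ |\xi^+|\leq\rho,\ |\xi^-|\leq\rho\big\},\qquad N^\pm:=N\cap\{|\xi^\pm|=\rho\}.
\]
By~\eqref{e:asymptotic}, for $\rho$ large we have $\pm\langle\nabla F_k,\xi^\pm\rangle>0$ on $N^\pm$. Thus $N$ is an isolating block for the anti-gradient flow of $F_k$, with exit set $N^-$, and
\[
\Hom_{D_k}(N,N^-)\cong\Hom_{D_k-(k-1)d_-}(\T^d)=\Hom_d(\T^d)\neq0.
\]
By the Morse inequalities (see \cite{CZ84} and \cite[Chapter~I]{Cha93}), the rank of this group is at most the sum of the ranks of the groups $\Loc_{D_k}(w)$ over the critical points $w\in N$.
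\end{proof}

\section{Neutral maxima}\label{s:neutral}

\subsection{Definition and basic properties}
Let $x$ be a critical point of $W$, and let $h$ and $\sigma$ be the associated functions of Section~\ref{s:indices}. We call $x$ a \textbf{neutral maximum} when
\begin{itemize}
\item[\textbf{(N1)}] $x$ is an isolated critical point and a local maximum of $W$;
\item[\textbf{(N2)}] $\sigma(\theta)=d_-$ for all but finitely many $\theta\in\R/\Z$;
\item[\textbf{(N3)}] there is a vector subspace $V\subset\R^d$ of dimension $d_-$ on which the real symmetric matrix $h(\frac12)$ is negative definite, and such that $\langle A(z)v,v'\rangle=\langle A(z)v',v\rangle$ for all $v,v'\in V$ and all $z$ in a neighborhood of $x$.
\end{itemize}
The first two conditions determine the local homology of the iterates.

\begin{prop}\label{p:top}
If $x$ is a neutral maximum and $k$ is admissible for $x$, then $\ind(x\iter k)+\nul(x\iter k)=D_k$ and $\Loc_{D_k}(x\iter k)\neq0$.
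\end{prop}

\begin{proof}
By \textbf{(N1)} and \textbf{(L1)}, we have $\ind(x)+\nul(x)=d$ and $\Loc_d(x)\neq0$. By \textbf{(N2)}, and since $\sigma$ is locally constant where $h$ is invertible, $s_k=(k-1)d_-$. Now apply Proposition~\ref{p:shifting}.
\end{proof}

The neighborhood of $x\iter k$ provided by the Morse lemma may shrink as $k$ grows. The role of \textbf{(N3)} is to give an estimate for a single term of the action, and therefore a neighborhood that does not depend on $k$. Until the end of the proof of Lemma~\ref{l:vanishing}, whenever $x$ is a neutral maximum we translate the coordinates and add a constant to $S$ so that $x=0$ and $W(0)=0$.

\begin{prop}\label{p:gauge}
Let $0$ be a neutral maximum. There exists a smooth function $g:\R^d\to\R$ such that, if we set $\tilde S(z,z'):=S(z,z')+g(z)-g(z')$, the function
\[
f:V^\perp\times V\times V\to\R,\qquad f(u,v,v'):=\tilde S(u+v,u+v')
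\]
has a strict local maximum at the origin, with $f(0,0,0)=0$.
\end{prop}

\begin{proof}
Consider the $1$-form on $\R^d$
\[
\lambda_z:=\tfrac12\big(\partial_2S(z,z)-\partial_1S(z,z)\big)\,\diff z=\partial_2S(z,z)\,\diff z-\tfrac12\diff W(z).
\]
Its exterior derivative is $\diff\lambda_z(v,v')=\langle A(z)v,v'\rangle-\langle A(z)v',v\rangle$. By \textbf{(N3)}, in a ball around the origin the restriction of $\lambda$ to each affine subspace $u+V$ is closed. We define
\[
g(u+v):=\int_0^1\lambda_{u+tv}(v)\,\diff t,\qquad u\in V^\perp,\ v\in V.
\]
By the Poincar\'e lemma, $\diff g(z)|_V=\lambda_z|_V$ for all $z$ in that ball.

For $z\in\R^d$ and $w\in V$, set $\Phi(z,w):=\tilde S(z-\frac12w,z+\frac12w)$. For $z$ close to the origin we have
\[
\Phi(z,0)=W(z),\qquad\partial_w\Phi(z,0)=(\lambda_z-\diff g(z))|_V=0.
\]
The term $g(z-\frac12w)-g(z+\frac12w)$ is odd in $w$, so it does not contribute to the second derivative at $w=0$, and
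\[
\partial_w^2\Phi(0,0)[w,w]=\tfrac14\langle(G+A+A^T)w,w\rangle=\tfrac14\langle h(\tfrac12)w,w\rangle.
\]
This form is negative definite on $V$. By Taylor's formula, there is $\gamma>0$ such that $\Phi(z,w)\leq W(z)-\gamma|w|^2$ near $(0,0)$. In other words, near the origin,
\[
f(u,v,v')\leq W\big(u+\tfrac12(v+v')\big)-\gamma|v'-v|^2.
\]
By \textbf{(N1)}, the origin is a strict local maximum of $W$. Hence the right-hand side is negative unless $v=v'$ and $u+v=0$, that is, unless $u=v=v'=0$.
\end{proof}

\subsection{An example}\label{s:example}
The standard map~\eqref{e:standard} is generated by
\[
S(x,x')=\tfrac12\langle B(x'-x),x'-x\rangle+W(x).
\]
Let $x$ be an isolated critical point of $W$ which is a local maximum with vanishing Hessian. Here $A\equiv B$ and $h(\theta)=(2-2\cos(2\pi\theta))B$. Thus $x$ is a neutral maximum, with $V$ equal to the negative eigenspace of $B$. The local homology of $x\iter k$ lies in degree $k\bar\sigma+d_+$, whereas that of a symplectically degenerate extremum would lie in degree $k\bar\sigma\pm d$. For indefinite $B$, the point $x$ is therefore not covered by Hingston's theorem.

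\subsection{Critical values above a neutral maximum}
We now show that the local homology of a high iterate of a neutral maximum disappears just above its critical level.

\begin{lem}[Homological vanishing]\label{l:vanishing}
Assume that $d_+\geq1$. Let $x$ be a neutral maximum, $c:=W(x)$, and $\epsilon>0$. For every sufficiently large $k$ admissible for $x$, the inclusion induces the zero homomorphism
\[
\Loc_*(x\iter k)\to\Hom_*(\{F_k<kc+\epsilon\},\{F_k<kc\}).
\]
\end{lem}

\begin{proof}
Recall that we have normalized $x=0$ and $c=0$. Let $\tilde S$ and $f$ be given by Proposition~\ref{p:gauge}. The terms involving $g$ cancel along a periodic sequence, so
\[
F_k(x_0,\dots,x_{k-1})=\sum_{j\in\Z_k}\tilde S(x_j,x_{j+1}).
\]
We first choose some constants, none of which depends on $k$. Fix $R\in(0,\frac18)$ such that $f<0$ on $K\setminus\{0\}$, where
\[
K:=\big\{(u,v,v')\in V^\perp\times V\times V\ \big|\ |u|,|v|,|v'|\leq R\big\}.
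\]
Let $L>0$ be a Lipschitz constant for $\tilde S$ on $\{|z|,|z'|\leq2R\}$. By compactness, there is $\kappa>0$ such that $f\leq-\kappa$ on $K\cap\{|v|=R\}$; this set is empty if $d_-=0$. Fix $r\in(0,R/2]$ such that
\[
2Lr<\min\{\epsilon,\kappa\}.
\]
Again by compactness, there is $\beta>0$ such that $f\leq-\beta$ on $K\cap\{|u|\geq r/2\}$. Finally, fix an integer $b$ such that $b\beta>2Lr$.

Let $k\geq2b$ be admissible, and consider the product of balls
\[
\Delta_k:=\big\{(u+v_0,\dots,u+v_{k-1})\ \big|\ u\in V^\perp,\ |u|\leq r,\ v_j\in V,\ |v_j|\leq R\big\}.
\]
It is embedded in $M_k$ and has dimension $d_++kd_-=D_k$. On $\Delta_k$ we have $F_k=\sum_jf(u,v_j,v_{j+1})$, which is negative except at $0\iter k$. By Proposition~\ref{p:top} and \textbf{(L2)}, the fundamental class of $(\Delta_k,\partial\Delta_k)$ generates $\Loc_*(0\iter k)$.

Since $\dim V^\perp=d_+\geq1$, there is a vector $e\in V^\perp$ with $|e|=r$. For $t\in[0,1]$, we define $\psi_t:\Delta_k\to M_k$ by
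\[
\psi_t(u+v_0,\dots,u+v_{k-1}):=(u_0+v_0,\dots,u_{k-1}+v_{k-1}),
\]
where
\[
u_j:=\begin{cases}u,&0\leq j<b,\\ u+te,&b\leq j<k.\end{cases}
\]
The map $\psi_0$ is the inclusion, and $|u_j|\leq2r\leq R$. Moreover
\[
\tilde S(u_j+v_j,u_{j+1}+v_{j+1})\leq f(u_j,v_j,v_{j+1})+L|u_{j+1}-u_j|,
\]
and $u_{j+1}=u_j$ unless $j=b-1$ or $j=k-1$. Therefore
\begin{equation}\label{e:estimate}
F_k\circ\psi_t\leq2Lr+\sum_{j\in\Z_k}f(u_j,v_j,v_{j+1}),
\end{equation}
where every term of the sum is non-positive. We draw three consequences.

First, $F_k\circ\psi_t\leq2Lr<\epsilon$ on $\Delta_k$ for all $t$.

Second, $F_k\circ\psi_t<0$ on $\partial\Delta_k$ for all $t$. Indeed, if $|v_j|=R$ for some $j$, then~\eqref{e:estimate} gives $F_k\circ\psi_t\leq2Lr-\kappa<0$. If instead $|u|=r$, each of the first $b$ terms of the sum is at most $-\beta$, and $F_k\circ\psi_t\leq2Lr-b\beta<0$.

Third, $F_k\circ\psi_1<0$ on the whole of $\Delta_k$. Indeed, $|u|+|u+e|\geq r$, so either the first $b$ terms or the last $k-b\geq b$ terms of the sum are all at most $-\beta$.

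Hence $\psi_t$ is a homotopy of maps of pairs $(\Delta_k,\partial\Delta_k)\to(\{F_k<\epsilon\},\{F_k<0\})$, and $\psi_1$ takes values in $\{F_k<0\}$. The generator of $\Loc_*(0\iter k)$ is thus mapped to zero.
\end{proof}

\begin{thm}\label{t:neutral}
Assume that $d_+\geq1$, and let $x$ be a neutral maximum with $c:=W(x)$.
\begin{itemize}
\item[(i)] For every $\epsilon>0$ and every sufficiently large $k$ admissible for $x$, the function $F_k$ has a critical value in $(kc,kc+\epsilon]$.
\item[(ii)] If $\phi$ has finitely many contractible fixed points, then it has a contractible periodic point of minimal period $p$ for every sufficiently large prime $p$.
\end{itemize}
\end{thm}

\begin{proof}
If $k$ is admissible and $(kc,kc+\epsilon]$ contains no critical values, then, by Proposition~\ref{p:top} and \textbf{(L3)}, the homomorphism of Lemma~\ref{l:vanishing} is injective and has non-trivial domain. By the lemma, this cannot happen for $k$ large, which proves~(i).

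If $W$ has finitely many critical points, for $p$ large none of them has critical value in $(c,c+1/p]$. So the critical point of $F_p$ given by~(i) with $\epsilon=1$ is not a constant sequence. This proves~(ii).
\end{proof}

\begin{rem}
The assumption $d_+\geq1$ is necessary. In the example of Section~\ref{s:example}, if $B$ is negative definite and $x$ is a global maximum of $W$, then $kc$ is the maximum of $F_k$.
\end{rem}

\section{The Conley conjecture}\label{s:conley}

It remains to show that a twist map with too few periodic points has a neutral maximum. Let us say that a prime $p$ is \textbf{missing} when $\phi$ has no contractible periodic point of minimal period $p$. The first step is the classical argument of Salamon and Zehnder \cite{SZ92}, and does not depend on the signature.

\begin{lem}\label{l:carrier}
Assume that $W$ has finitely many critical points. For every sufficiently large missing prime $p$, there is a critical point $x$ of $W$ such that $p$ is admissible for $x$, $\Loc_{D_p}(x\iter p)\neq0$, and $\bar\sigma(x)=d_-$.
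\end{lem}

\begin{proof}
Let $p$ be a missing odd prime that is admissible for all the critical points of $W$. All the critical points of $F_p$ are constant sequences, so Proposition~\ref{p:global} provides $x$ such that $\Loc_{D_p}(x\iter p)\neq0$. By Proposition~\ref{p:shifting}, $0\leq D_p-s_p\leq d$, and thus $|s_p-(p-1)d_-|\leq d$. By Proposition~\ref{p:iteration},
\[
(p-1)\,|\bar\sigma(x)-d_-|\leq3d.
\]
Since $\bar\sigma$ takes finitely many values, for $p$ large this forces $\bar\sigma(x)=d_-$.
\end{proof}

In Lorentzian signature, the degree $D_p$ falls short of being extremal by exactly one, and we can close this gap by a parity argument. A related sharpening of the index inequality, for paths whose mean index is an even integer, was used by Atallah, Bator\'eo and Ferreira \cite{ABF26} for non-Hamiltonian symplectomorphisms of closed manifolds.

\begin{lem}\label{l:lorentz}
Assume that $d_-=1$. Let $x$ be an isolated critical point of $W$ with $\bar\sigma(x)=1$, and suppose that $\Loc_{D_k}(x\iter k)\neq0$ for some odd $k$ admissible for $x$. Then $x$ is a neutral maximum.
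\end{lem}

\begin{proof}
We use the notation of Section~\ref{s:indices}, and set $e_k:=\sum_i\delta_i(2\{k\theta_i\}-1)$. By \textbf{(L1)} and~\eqref{e:top},
\begin{equation}\label{e:gap}
\mu+e_k=\ind(x\iter k)+\nul(x\iter k)-k\geq D_k-k=d-1.
\end{equation}
In particular $e_k$ is an integer. We claim that $J=\ell=0$.

If $J>0$, then $e_k\leq J-1$, because $0<\{k\theta_i\}<1$ for all $i$. If $J=0$ and $\ell>0$, then $e_k=0\leq\ell-1$. Hence, if the claim fails,~\eqref{e:gap} and Proposition~\ref{p:parity} give
\[
d-1\leq\mu+e_k\leq\mu+J+\ell-1\leq d-1,
\]
and all these inequalities are equalities. The first equality says that
\[
\ind(x)+\nul(x)+s_k=d+k-1.
\]
As $s_k$ and $k-1$ are even, $\ind(x)+\nul(x)$ has the parity of $d$. The last equality, together with Proposition~\ref{p:parity}, says that it has the parity of $d_+=d-1$. This contradiction proves the claim.

Since $J=0$, the function $\sigma$ is constant outside a finite set, with value $\bar\sigma=1$. This is \textbf{(N2)}. It follows that $s_k=k-1$, and Proposition~\ref{p:shifting} gives $\Loc_d(x)\cong\Loc_{D_k}(x\iter k)\neq0$. By \textbf{(L1)}, $x$ satisfies \textbf{(N1)}. Since $\ell=0$, the matrix $h(\frac12)$ is invertible, and so $\sigma(\frac12)=1$. Let $V\subset\R^d$ be its negative eigenspace. Every bilinear form on a line is symmetric, and \textbf{(N3)} follows.
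\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:lorentz}]
Replacing $S$ with $-S$ if necessary, we can assume that $d_-\leq d_+$. Then $d_+\geq1$ and $d_-\in\{0,1\}$. Suppose that infinitely many primes are missing, and let $p$ and $x$ be as in Lemma~\ref{l:carrier}, with $p$ odd.

If $d_-=1$, then $x$ is a neutral maximum by Lemma~\ref{l:lorentz}. If $d_-=0$, then $\sigma$ is a non-negative step function with zero integral, which gives \textbf{(N2)} and $s_p=0$. Proposition~\ref{p:shifting} and \textbf{(L1)} give \textbf{(N1)}, and \textbf{(N3)} holds with $V=\{0\}$. In both cases, Theorem~\ref{t:neutral}(ii) implies that only finitely many primes are missing, a contradiction.
\end{proof}

In general signature, the function $\sigma$ of the point given by Lemma~\ref{l:carrier} may oscillate around $d_-$. We remove the effect of these oscillations by selecting the period, in the spirit of the index recurrence arguments that go back to Long and Zhu \cite{LZ02}.

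\begin{lem}\label{l:primes}
Let $\Theta\subset\R$ be a finite set, and $\eta>0$. The primes $p$ such that $\dist((p-1)\theta,\Z)<\eta$ for all $\theta\in\Theta$ have positive lower density among all primes.
\end{lem}

\begin{proof}
Choose $q\in\N$ and $\alpha=(\alpha_1,\dots,\alpha_s)\in\R^s$, with $s\geq0$, such that $1,\alpha_1,\dots,\alpha_s$ are linearly independent over $\Q$ and $\Theta\subset\frac1q\Z+\alpha_1\Z+\dots+\alpha_s\Z$. The primes $p\equiv1\pmod q$ have positive density, by the prime number theorem for arithmetic progressions. By Vinogradov's theorem \cite[Chapter~XI]{Vin54}, for every irrational $\gamma$ the average of $e^{2\pi ip\gamma}$ over the primes $p\leq T$ tends to zero as $T\to\infty$. We apply this to $\gamma=\langle m,\alpha\rangle+a/q$, with $m\in\Z^s\setminus\{0\}$ and $a=0,\dots,q-1$. Weyl's criterion then shows that $p\alpha$ is equidistributed in $\T^s$ as $p$ runs over the primes $p\equiv1\pmod q$. Those for which $p\alpha$ is sufficiently close to $\alpha$ in $\T^s$ have the required property.
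\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:symmetric}]
The matrices $A(z)$ are symmetric and invertible, so the number $a_-$ of their negative eigenvalues does not depend on $z$. Replacing $S$ with $-S$ changes $(a_-,d_-)$ into $(d-a_-,d-d_-)$. We can therefore assume that
\[
a_-\geq d_-,\qquad d_+\geq1;
\]
notice that the second inequality is automatic when $a_->d_-$.

Let $\Theta\subset(0,\frac12)$ be the finite set of the numbers $\theta_i$ associated with all the critical points of $W$. Fix a positive $\eta$ smaller than $\frac1{2d}$ and than every element of $\Theta$, and let $\mathcal P$ be the set of odd primes satisfying the condition of Lemma~\ref{l:primes}. It suffices to prove that only finitely many primes in $\mathcal P$ are missing. Assume the contrary, and let $p\in\mathcal P$ and $x$ be as in Lemma~\ref{l:carrier}.

By our choice of $\eta$, we have $|\{p\theta_i\}-\theta_i|<\eta$ for all $i$, and~\eqref{e:shift} gives
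\[
|s_p-(p-1)d_-|\leq2d\eta<1.
\]
Hence $s_p=(p-1)d_-$, and $\Loc_d(x)\cong\Loc_{D_p}(x\iter p)\neq0$. So $x$ satisfies \textbf{(N1)}, and $h(0)$ is negative semi-definite. Since $A=A(x)$ is symmetric,
\[
h(\theta)=h(0)+\big(2-2\cos(2\pi\theta)\big)A.
\]
For every $\theta\neq0$, this matrix is negative definite on the negative eigenspace $V$ of $A$. Therefore
\[
\sigma(\theta)\geq a_-\geq d_-=\bar\sigma,\qquad\forall\theta\neq0.
\]
It follows that $\dim V=a_-=d_-$ and that the step function $\sigma$ equals $d_-$ outside a finite set. Thus \textbf{(N2)} and \textbf{(N3)} hold, and $x$ is a neutral maximum. By Theorem~\ref{t:neutral}(ii), only finitely many primes are missing, a contradiction.
\end{proof}

If $S$ satisfies \textbf{(T1--T3)}, so does $S(x,x'+m)$ for every $m\in\Z^d$. Theorem~\ref{t:lorentz} therefore gives infinitely many periodic orbits with any prescribed integer rotation vector. For nearly integrable systems, the same applies to rational rotation vectors.

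\begin{cor}
Let $B$ be an invertible symmetric matrix with $\min\{d_+,d_-\}\leq1$, and let $q\in\N$. There exists $\delta>0$ with the following property. For every smooth $U:\R/\Z\times\T^d\to\R$ with $\|\partial_x^2U\|_\infty\leq\delta$ and every $m\in\Z^d$, the system
\[
B\ddot x=-\nabla_xU(t,x)
\]
has infinitely many orbits on $\T^d$ with integer period and rotation vector $m/q$.
\end{cor}

\begin{proof}
Set $y=B\dot x$. For $\delta$ small, the linearized equation shows that $\partial x(q)/\partial y(0)$ is uniformly close to $qB^{-1}$, and that $\partial x(0)/\partial y(q)$ is uniformly close to $-qB^{-1}$. Hence $y(0)\mapsto x(q)$ for fixed $x(0)$, and $y(q)\mapsto x(0)$ for fixed $x(q)$, are diffeomorphisms of $\R^d$. Let $S(x,x')$ be the integral over $[0,q]$ of $\frac12\langle B\dot x,\dot x\rangle-U(t,x)$ along the unique solution with $x(0)=x$ and $x(q)=x'+m$. Then $-\partial_1S=y(0)$ and $\partial_2S=y(q)$. Since $\nabla_xU$ is bounded, both of these differ from $q^{-1}B(x'-x)$ by a bounded amount. Thus $S$ satisfies \textbf{(T1--T3)} with the matrix $q^{-1}B$. The contractible $k$-periodic points of the associated twist map are the initial conditions of the solutions with $x(t+kq)=x(t)+km$, and Theorem~\ref{t:lorentz} applies.
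\end{proof}

\end{document}
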